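\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\newcommand{\ddc}{dd^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title{An elementary proof of the equidistribution speed for preimages in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony showed that, for a holomorphic endomorphism of $\P^k$ of degree at least two, the iterated preimages of a Zariski generic point approach the equilibrium measure exponentially fast. We give a short proof of their estimates, including the construction of the exceptional sets. Pluripotential theory is replaced by the Poincar\'e--Lelong formula on the preimage of a line.
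\end{abstract}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $d\geq 2$. Its iterate $f^n$ is a finite open map. Counted with multiplicity, the fibre $f^{-n}(a)$ has $d^{kn}$ points, and it moves continuously with $a$. We write
$$\mu_n^a:=d^{-kn}(f^n)^*(\delta_a)$$
for the associated probability measure. Let $\omega$ be the Fubini--Study form, with $\int\omega^k=1$. The equilibrium measure of $f$ is $\mu:=\lim d^{-kn}(f^n)^*(\omega^k)$; see \cite{FS,Sibony}. Our purpose is to give a simple proof of the following theorem of Dinh and Sibony \cite[Theorem 1.1]{DS}.

\begin{theorem}\label{th_1}
For each $1<\lambda<d$ there is a proper analytic set $E_\lambda\subset\P^k$, possibly empty, with $f(E_\lambda)=E_\lambda$ and with the following property. Given $0<\alpha\leq 2$, there is $A>0$ such that
$$|\langle\mu_n^a-\mu,\varphi\rangle|\leq A\Big[1+\log^+\frac{1}{\dist(a,E_\lambda)}\Big]^{\alpha/2}\|\varphi\|_{\Cc^\alpha}\lambda^{-\alpha n/2}$$
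for all $n\geq 0$, all $a\notin E_\lambda$ and all functions $\varphi$ of class $\Cc^\alpha$.
\end{theorem}

We use the chordal distance $\dist([z],[w]):=\|z\wedge w\|/(\|z\|\|w\|)\leq 1$, and we set $\dist(a,\varnothing):=1$. Passing to the Fubini--Study distance only changes $A$. The set $E_\lambda$ that we construct is the same as in \cite{DS}. In particular, we recover the uniform estimate below, whose hypothesis holds for Zariski generic $f$ by \cite[Lemma 5.4.5]{DSsuper}.

\begin{corollary}\label{cor_1}
Suppose that, for some $n_0\geq 1$, all local degrees of $f^{n_0}$ are less than $(d/\lambda)^{n_0}$. Then $|\langle\mu_n^a-\mu,\varphi\rangle|\leq A\|\varphi\|_{\Cc^\alpha}\lambda^{-\alpha n/2}$ for every $a\in\P^k$.
\end{corollary}

A set $X$ is \emph{totally invariant} if $f^{-1}(X)=X$. We also prove the second theorem of \cite{DS}, together with the existence of the set $\Ec$ that appears in it.

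\begin{theorem}\label{th_2}
Among the totally invariant proper analytic subsets of $\P^k$ there is a largest one, $\Ec$, possibly empty. For some $\lambda_0>1$, the estimate of Theorem \ref{th_1} holds with $\Ec$ and $\lambda_0$ in place of $E_\lambda$ and $\lambda$.
\end{theorem}

\begin{corollary}\label{cor_2}
The points $a$ for which $\mu_n^a\to\mu$ are exactly those outside $\Ec$.
\end{corollary}

For $k=1$, the convergence goes back to Brolin \cite{Brolin}, Lyubich \cite{Lyubich} and Freire--Lopes--Ma\~n\'e \cite{FLM}. Drasin and Okuyama \cite{DO} obtained a speed from Nevanlinna theory; see \cite{HJ} for a sharp rate. In higher dimension, Corollary \ref{cor_2} results from the work of Forn\ae ss--Sibony \cite{FS}, Briend--Duval \cite{BD} and Dinh--Sibony \cite{DSallure}. Liu, Yang and You \cite{LYY} have recently extended the exponential estimates to cycles of any dimension.

The shortest earlier proof of Theorem \ref{th_1} that we know is the streamlined version of \cite{DS} given in \cite{DSsurvey}. It rests on three results, and we replace each of them by a direct argument.
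\begin{itemize}
\item It uses differences of quasi-plurisubharmonic functions, their integrability with respect to $\mu$, and an exponential estimate for them. We compare the fibres over two points by one integration by parts, on the preimage of the line that joins them (Section \ref{s_curves}).
\item It takes $E_\lambda$ from Dinh's theorem on analytic cocycles \cite{Dinh}, which builds on Favre's work \cite{Favre}. We define $E_\lambda$ by a formula and check its properties by cutting backward orbits into blocks (Section \ref{s_excep}).
\item It needs a H\"older matching between nearby fibres, proved by splitting a ramified covering into pieces of small degree. We only need the distance from a point to a fibre, and we estimate it with a single product (Section \ref{s_loj}).
\end{itemize}
Besides basic facts on algebraic sets and finite maps, we quote only B\'ezout's theorem, the Poincar\'e--Lelong formula on a Riemann surface, Lelong's area inequality and the classical \L ojasiewicz inequality. The fact that $\mu$ does not charge proper analytic sets enters only at the very end, for the maximality of $\Ec$ and Corollary \ref{cor_2}.

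Several ideas are borrowed. From \cite{DS} come the plan of passing to an iterate with small local degrees, the use of a \L ojasiewicz inequality whose exponent is the local degree, the reduction to $\alpha=2$, and Lemmas \ref{l_lip}, \ref{l_tot} and \ref{l_escape}, which we reprove. Proposition \ref{p_fmt} is a form of Nevanlinna's first main theorem, whose role in these questions is known from \cite{RS,DO}. Preimages of lines appear in \cite{BD}. Closest to Section \ref{s_curves} is \cite[Section 2]{LYY}, where Jensen's formula is applied to moving cycles and is combined with a mass estimate on small balls. The product in Lemma \ref{l_prod} is a characteristic polynomial, a classical tool for \L ojasiewicz inequalities \cite{Ploski,JKS}.

\section{Preimages of lines}\label{s_curves}

For $x\in\P^k$ and for a point or a subset $Y$ of $\P^k$, put
$$h(x,Y):=\log\frac{1}{\dist(x,Y)}\in[0,+\infty].$$
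We normalize $\ddc$ by $\ddc\log|z|=\delta_0$ on $\C$. Test functions may be taken real. In this section, the constants $c$ depend only on $k$.

\begin{proposition}\label{p_fmt}
Let $g$ be an endomorphism of $\P^k$ of algebraic degree $e\geq 1$. Let $a\neq b$ be two points that are not critical values of $g$, and let $L$ be the line through them. Then $\Gamma:=g^{-1}(L)$ is a curve of degree at most $e^{k-1}$, and for $\varphi$ of class $\Cc^2$,
$$|\langle g^*\delta_a-g^*\delta_b,\varphi\rangle|\leq c\|\varphi\|_{\Cc^2}\int_\Gamma\big[h(g(x),a)+h(g(x),b)\big]\,\omega(x).$$
\end{proposition}

\begin{proof}
The set $\Gamma$ is cut out by $k-1$ equations of degree $e$, and $g$ is finite. Hence every component of $\Gamma$ is a curve mapped onto $L$, and B\'ezout's theorem bounds the degree.

Lift $a,b$ to unit vectors $\hat a,\hat b$ of $\C^{k+1}$. At the point $z=[s\hat a+t\hat b]$ of $L$, the coordinate $\zeta:=t/s$ satisfies $|\zeta|=\dist(z,a)/\dist(z,b)$. Thus
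$$\big|\log|\zeta|\big|\leq h(z,a)+h(z,b).$$
Since $g$ is locally invertible above $a$ and $b$, the meromorphic function $\zeta\circ g$ on the normalization of $\Gamma$ has divisor $g^{-1}(a)-g^{-1}(b)$. The Poincar\'e--Lelong formula gives
$$\langle g^*\delta_a-g^*\delta_b,\varphi\rangle=\int_\Gamma\log|\zeta\circ g|\ \ddc\varphi.$$
We conclude with $\pm\ddc\varphi\leq c\|\varphi\|_{\Cc^2}\,\omega$.
\end{proof}

\begin{lemma}\label{l_area}
For every algebraic curve $\Gamma$ and every finite set $S\neq\varnothing$ in $\P^k$,
$$\int_\Gamma h(x,S)\,\omega(x)\leq c\,(1+\log\#S)\deg\Gamma.$$
\end{lemma}

\begin{proof}
The area $\int_\Gamma\omega$ equals $\deg\Gamma$. By Lelong's inequality \cite[Ch.~III, \S5]{Demailly}, the area of $\Gamma$ in a ball of radius $r$ is at most $cr^2\deg\Gamma$. So the part of $\Gamma$ where $h(\cdot,S)>t$ has area at most $\min(1,c\,\#S\,e^{-2t})\deg\Gamma$. Integrate this bound over $t>0$.
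\end{proof}

\section{Exceptional sets}\label{s_excep}

Write $\kappa_n(x)$ for the local degree of $f^n$ at $x$, and $\kappa_{-n}(y)$ for the maximum of $\kappa_n$ on $f^{-n}(y)$. Local degrees multiply under composition, and $\kappa_1\leq d^k$. They are upper semi-continuous for the Zariski topology. Hence, for $t>1$, the set $\{\kappa_{-n}\geq t\}=f^n(\{\kappa_n\geq t\})$ is a proper algebraic set. The following statement is due to Dinh \cite{Dinh}.

\begin{proposition}\label{p_excep}
For each $\delta>1$ there are a proper algebraic set $E$ and an integer $p\geq 1$ such that $f(E)=E$ and $\kappa_{-p}<\delta^p$ outside $E$.
\end{proposition}

\begin{proof}
Consider the proper algebraic set
$$Z:=\bigcap_{n\geq 1}\{\kappa_{-n}\geq\delta^n\}.$$
By Noetherianity, the first $N$ terms already have intersection $Z$, for some $N\geq1$. As local degrees are integers, there is $1\leq\delta_0<\delta$ such that
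\begin{equation}\label{e_block}
\text{each }y\notin Z\text{ satisfies }\kappa_{-j}(y)\leq\delta_0^{\,j}\text{ for some }1\leq j\leq N.
\end{equation}
Choose $p$ with $d^{kN}\delta_0^{\,p}<\delta^p$, and define
$$E:=f(Z)\cup f^2(Z)\cup\dots\cup f^p(Z).$$

Take $y_0\notin E$ and a backward orbit $y_1,\dots,y_p$, so that $f(y_{i+1})=y_i$. None of $y_1,\dots,y_p$ lies in $Z$. Starting at $y_1$, we use \eqref{e_block} to cut this orbit into consecutive blocks $y_i,\dots,y_{i+j}$ with $\kappa_j(y_{i+j})\leq\delta_0^{\,j}$, and we stop when fewer than $N$ steps remain. Including the step from $y_1$ to $y_0$, at most $N$ steps belong to no block. Therefore $\kappa_p(y_p)\leq d^{kN}\delta_0^{\,p}<\delta^p$. This shows that $\kappa_{-p}<\delta^p$ outside $E$.

In particular $Z\subset E$, and so the definition of $E$ gives $E\subset f(E)$. Equality follows by counting irreducible components, in decreasing order of dimension. Suppose that $f$ permutes the components of $E$ of dimension greater than $s$. A component $V$ of dimension $s$ lies in $f(V')$ for some component $V'$, with $\dim V'\geq s$. If $\dim V'>s$, then $f(V')$ is a component that strictly contains $V$, which is impossible. So $\dim V'=s$ and $V=f(V')$. Since the components of dimension $s$ are finite in number, $f$ permutes them too. Hence $f(E)=E$.
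\end{proof}

We define $E_\lambda$ as this set $E$ for $\delta=d/\lambda$. Under the hypothesis of Corollary \ref{cor_1}, the set $Z$ is empty and so is $E_\lambda$. That corollary is therefore a case of Theorem \ref{th_1}. Note also that $\liminf\kappa_{-n}^{1/n}\geq\delta$ on each $f^i(Z)$, while $\limsup\kappa_{-n}^{1/n}<\delta$ outside $E$. Thus $E_\lambda$ is the set used in \cite{DS}.

\begin{lemma}\label{l_lip}
There is $C_0\geq 0$ such that, if $f(Y)\subset Y$, then $h(b,Y)\leq h(a,Y)+C_0n$ for all $a\in\P^k$ and $b\in f^{-n}(a)$.
\end{lemma}

\begin{proof}
If $e^{C_0}\geq 1$ is a Lipschitz constant for $f$, then $\dist(f(x),Y)\leq e^{C_0}\dist(x,Y)$ for all $x$. Iterate this inequality.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{th_2}.

\begin{lemma}\label{l_tot}
Let $E$ be a proper algebraic set with $f(E)=E$. For some $q\geq 1$, the set $\Ec:=\{a:\ f^{-q}(a)\subset E\}$ is a totally invariant algebraic subset of $E$.
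\end{lemma}

\begin{proof}
The set $F_n:=\{a:\ f^{-n}(a)\subset E\}$ is the complement of $f^n(\P^k\setminus E)$. It is closed and constructible, hence algebraic. Since $f(E)=E$, the $F_n$ decrease from $F_0=E$. So $F_{q+1}=F_q$ for some $q\geq 1$, and this says that $\Ec=F_q$ satisfies $f^{-1}(\Ec)\subset\Ec$. The algebraic sets $f^{-n}(\Ec)$ then decrease, so $f^{-n-1}(\Ec)=f^{-n}(\Ec)$ for some $n$. Applying the surjective map $f^n$ gives $f^{-1}(\Ec)=\Ec$.
\end{proof}

\section{\L ojasiewicz inequalities}\label{s_loj}

From now on, $C$ and the constants implied by $\lesssim$ and $\gtrsim$ are independent of the points, of $n$ and of $\varphi$. We use the classical \L ojasiewicz inequality in the following form \cite[Corollary 2.6.7]{BCR}. If $u,v\geq 0$ are continuous semialgebraic functions on a compact semialgebraic set, then
\begin{equation}\label{e_loj}
\{u=0\}\subset\{v=0\}\quad\Longrightarrow\quad u\gtrsim v^N\ \text{ for some }N\geq 1.
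\end{equation}
Here $\P^k$ is viewed as the real algebraic set of orthogonal projectors of rank one. The chordal distance is then semialgebraic.

Put $D:=d^k$. For $x,y\in\P^k$, let $y_1,\dots,y_D$ be the points of $f^{-1}(y)$, repeated according to multiplicity. Denote by
$$r_1(x,y)\leq\dots\leq r_D(x,y)$$
the numbers $\dist(x,y_i)$, in increasing order. Each $r_j$ is continuous. It is also semialgebraic: where $y$ is not a critical value its graph is given by a first-order formula, and the whole graph is the closure of that part.

\begin{lemma}\label{l_prod}
We have $r_1(x,y)\cdots r_D(x,y)\lesssim\dist(f(x),y)$ for all $x,y\in\P^k$.
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a given pair $(x_0,y_0)$. We may assume that $f(x_0)=y_0$, since otherwise the right-hand side is bounded below. Choose an affine chart $\C^k$ that contains $y_0$ and $f^{-1}(y_0)$. For $(x,y)$ near $(x_0,y_0)$, the points $x,f(x),y,y_i$ stay in a compact part of the chart, where $\dist$ is comparable to the Euclidean distance. For a linear form $\xi$ on $\C^k$, set
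$$P(x,y,\xi):=\prod_{i=1}^D\xi(x-y_i).$$
This function is continuous, and it is holomorphic where $y$ is not a critical value. So it is holomorphic. It vanishes when $y=f(x)$, because $x$ is then one of the $y_i$. The mean value inequality in the variable $y$ gives
$$\max_{\|\xi\|\leq 1}|P(x,y,\xi)|\lesssim\|f(x)-y\|.$$
On the other hand, the continuous function $(v_1,\dots,v_D)\mapsto\max_{\|\xi\|\leq 1}\prod|\xi(v_i)|$ is positive on the compact set of $D$-tuples of unit vectors. By homogeneity, it is $\gtrsim\prod\|v_i\|$ for all vectors $v_i$. Take $v_i=x-y_i$.
\end{proof}

\begin{proposition}\label{p_loj}
Let $E$ be a proper algebraic set with $f(E)=E$, and suppose that $\kappa_{-1}\leq m$ outside $E$ for an integer $1\leq m<D$. Put $l:=1+h(\cdot,E)$. Then, for $n\geq 1$, $x\in\P^k$ and $a\notin E$,
$$h(f^n(x),a)\leq m^n\big[h(x,f^{-n}(a))+Cn^2\,l(a)\big].$$
\end{proposition}

\begin{proof}
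If $r_{m+1}(x,y)=0$, then $x$ occurs more than $m$ times in $f^{-1}(y)$, so $y\in E$. By \eqref{e_loj}, we have $r_{m+1}(x,y)\gtrsim\dist(y,E)^N$. Lemma \ref{l_prod} now yields
$$\dist(f(x),y)\gtrsim r_1^{\,m}\,r_{m+1}^{\,D-m}\gtrsim\dist(x,f^{-1}(y))^m\dist(y,E)^{ND}.$$
Taking logarithms, we obtain for all $x\in\P^k$ and $y\notin E$
\begin{equation}\label{e_step}
h(f(x),y)\leq m\,h(x,f^{-1}(y))+C\,l(y).
\end{equation}

Set $a_0:=a$. For $0\leq j<n$, let $a_{j+1}$ be a point of $f^{-1}(a_j)$ nearest to $f^{n-j-1}(x)$. These points lie outside $E$, and Lemma \ref{l_lip} gives $l(a_j)\lesssim n\,l(a)$. By \eqref{e_step}, the numbers $t_j:=h(f^{n-j}(x),a_j)$ satisfy
$$t_j\leq m\,t_{j+1}+Cn\,l(a).$$
Hence $t_0\leq m^n\big[t_n+Cn^2l(a)\big]$. Finally, $t_n\leq h(x,f^{-n}(a))$ because $a_n\in f^{-n}(a)$.
\end{proof}

For Theorem \ref{th_2} we need one more application of \eqref{e_loj}.

\begin{lemma}\label{l_escape}
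Let $E$, $\Ec$ and $q$ be as in Lemma \ref{l_tot}. Every $a\notin\Ec$ has a preimage $b\in f^{-q}(a)$ outside $E$ such that $h(b,E)\lesssim 1+h(a,\Ec)$.
\end{lemma}

\begin{proof}
The function $u(a):=\max_{b\in f^{-q}(a)}\dist(b,E)$ is continuous and semialgebraic, and it vanishes only on $\Ec$. Apply \eqref{e_loj} with $v:=\dist(\cdot,\Ec)$.
\end{proof}

\section{Equidistribution}

It suffices to prove both estimates for $\alpha=2$. Indeed, let $\nu$ be a difference of two probability measures such that $|\langle\nu,\varphi\rangle|\leq B\|\varphi\|_{\Cc^2}$ for all $\varphi$, with $B>0$. Let $\|\varphi\|_{\Cc^\alpha}\leq 1$ and $0<\epsilon\leq 1$. A partition of unity and convolution with an even kernel of radius comparable to $\epsilon$ produce a function $\varphi_\epsilon$ with $\|\varphi-\varphi_\epsilon\|_\infty\lesssim\epsilon^\alpha$ and $\|\varphi_\epsilon\|_{\Cc^2}\lesssim\epsilon^{\alpha-2}$. If $B\leq 1$, the choice $\epsilon=\sqrt B$ gives $|\langle\nu,\varphi\rangle|\lesssim B^{\alpha/2}$. If $B>1$, this bound is trivial.

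So we assume that $\|\varphi\|_{\Cc^2}\leq 1$. We will use the identity
\begin{equation}\label{e_mean}
\mu_{n+s}^a=d^{-ks}\sum_{b\in f^{-s}(a)}\mu_n^b,
\end{equation}
in which the points $b$ are repeated according to multiplicity.

\begin{proof}[Proof of Theorem \ref{th_1}]
Let $E=E_\lambda$ and $p$ be given by Proposition \ref{p_excep} for $\delta=d/\lambda$, and put $l:=1+h(\cdot,E)$. By \eqref{e_mean} with $s<p$ and Lemma \ref{l_lip}, it is enough to treat the integers $n$ divisible by $p$. We may therefore replace $f,d,\lambda$ by $f^p,d^p,\lambda^p$, keeping $E$ and $\mu$. Then $\kappa_{-1}\leq m$ outside $E$, for an integer $m<d/\lambda$.

Put $u_n(a):=\langle\mu_n^a,\varphi\rangle$. We claim that
\begin{equation}\label{e_two}
|u_n(a)-u_n(b)|\lesssim\big(l(a)+l(b)\big)\lambda^{-n}\qquad\text{for }a,b\notin E.
\end{equation}
This is clear for $n=0$, so let $n\geq 1$. Both sides are continuous in $(a,b)$. Hence we may assume that $a$ and $b$ are distinct and are not critical values of $f^n$. Let $\Gamma$ be the preimage under $f^n$ of the line through $a$ and $b$. Its degree is at most $d^{(k-1)n}$. Proposition \ref{p_loj}, followed by Lemma \ref{l_area} with $S=f^{-n}(a)$, gives
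$$\int_\Gamma h(f^n(x),a)\,\omega(x)\lesssim m^n\big[1+\log d^{kn}+n^2l(a)\big]\deg\Gamma\lesssim n^2m^nd^{(k-1)n}\,l(a).$$
The same holds for $b$. We apply Proposition \ref{p_fmt} to $g=f^n$ and divide by $d^{kn}$, which gives
$$|u_n(a)-u_n(b)|\lesssim n^2(m/d)^n\big(l(a)+l(b)\big).$$
Since $m/d<1/\lambda$, the claim follows.

Let $a\notin E$. By \eqref{e_mean}, $u_{n+1}(a)$ is an average of the values $u_n(b)$ with $b\in f^{-1}(a)$. These points lie outside $E$ and satisfy $l(b)\lesssim l(a)$. So \eqref{e_two} gives
$$|u_{n+1}(a)-u_n(a)|\lesssim l(a)\lambda^{-n}.$$
Therefore $u_n(a)$ has a limit $\gamma$, and $|u_n(a)-\gamma|\lesssim l(a)\lambda^{-n}$. By \eqref{e_two} again, $\gamma$ does not depend on $a$. As $|u_n|\leq 1$ and $E$ has zero volume, dominated convergence shows that
$$\gamma=\lim_{n\to\infty}\int u_n\,\omega^k=\lim_{n\to\infty}\big\langle d^{-kn}(f^n)^*(\omega^k),\varphi\big\rangle=\langle\mu,\varphi\rangle.\qedhere$$
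\end{proof}

\begin{proof}[Proof of Theorem \ref{th_2} and Corollary \ref{cor_2}]
We return to the original map $f$. Fix $1<\lambda<d$, and let $\Ec$ and $q$ be given by Lemma \ref{l_tot} for $E=E_\lambda$. Choose $K\geq 1$ so large that
$$\theta:=(1-d^{-kq})(1+C_0q/K)<1.$$
Put $w:=K+h(\cdot,\Ec)$ and
$$M_n:=\sup\Big\{\frac{|\langle\mu_n^a-\mu,\varphi\rangle|}{w(a)}:\ a\notin\Ec,\ \|\varphi\|_{\Cc^2}\leq 1\Big\}\leq 2.$$

Let $a\notin\Ec$. By \eqref{e_mean}, $\langle\mu_{n+q}^a-\mu,\varphi\rangle$ is the average of the $d^{kq}$ numbers $\langle\mu_n^b-\mu,\varphi\rangle$ with $b\in f^{-q}(a)$, and all these $b$ lie outside $\Ec$. By Lemma \ref{l_escape} and Theorem \ref{th_1}, one of these numbers has modulus $\lesssim w(a)\lambda^{-n}$. By Lemma \ref{l_lip}, each of the others has modulus at most $M_nw(b)\leq(1+C_0q/K)M_nw(a)$. Hence
$$M_{n+q}\leq C\lambda^{-n}+\theta M_n.$$
Choose $1<\lambda_0\leq\lambda$ with $\theta\lambda_0^q<1$. The last inequality shows that the sequence $\lambda_0^nM_n$ is bounded, which is the required estimate.

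Finally, let $X$ be any totally invariant proper analytic set. For $a\in X$, the measures $\mu_n^a$ are supported by $X$, whereas $\mu(X)=0$ \cite{FS,Sibony}. So they do not converge to $\mu$, and the estimate just proved forces $a\in\Ec$. Thus $\Ec$ is the largest such set. The case $X=\Ec$ gives the remaining half of Corollary \ref{cor_2}.
\end{proof}

\end{document}
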